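\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\bX}{\mathbf X}
\newcommand{\so}{\mathsf s}
\newcommand{\ta}{\mathsf t}
\newcommand{\ssc}{\mathrm{sc}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\at}[1]{\langle #1\rangle}
\newcommand{\wto}{\rightsquigarrow}

\title[The Polyfolds of Gromov--Witten Theory]{A Short Construction of the Polyfolds of Gromov--Witten Theory}
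\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hofer, Wysocki and Zehnder that the space of stable curves in a closed symplectic manifold is naturally a polyfold. Only holomorphic families of domains are used. Near a node, an sc-smooth family of maps is a constant plus a function of each of the two coordinates, and an elementary estimate shows that this description is intrinsic. Any two stable maps can be stabilized by the same constraint, so properness is inherited from the Deligne--Mumford space. The proof needs neither splicings nor bubbling-off analysis.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Main Results}

In this paper we construct the polyfold of stable curves, the ambient space of the polyfold approach to Gromov--Witten theory. The Gromov--Witten invariants of arbitrary closed symplectic manifolds are due to Fukaya--Ono \cite{FO}, Li--Tian \cite{LT} and Siebert \cite{Si}, among others. Hofer, Wysocki and Zehnder recovered them in \cite{HWZ} from a general Fredholm theory. The main result of \cite{HWZ} says that the space $Z$ of all stable curves of a given Sobolev class, pseudoholomorphic or not, is naturally a polyfold. We give a short proof of that theorem. The bundle over $Z$ and the Cauchy--Riemann section, which are further topics of \cite{HWZ}, are not treated here.

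A polyfold structure presents $Z$ as the orbit space of an ep-groupoid. One therefore needs local models near nodal curves, sc-smooth transitions, and properness. In \cite{HWZ} the local models are splicings, built from gluing and anti-gluing. The transitions rest on \cite{HWZsc}, including its asymptotic analysis of biholomorphic maps between long cylinders, and on a version of Deligne--Mumford theory for smooth families. Properness comes from bubbling-off analysis. The simplest treatment we know is that of Fish and Hofer \cite{FH1,FH2,FH3}. Their imprinting method removes the anti-gluing, but takes its basic sc-smoothness estimates from \cite{HWZsc}.

Our strategy has three parts. First, all families of domains are holomorphic, with nodes of the form $zw=\lambda$. A transition then multiplies $z$ and $w$ by nonvanishing holomorphic functions, and no asymptotic analysis is needed. Second, we declare a family of maps to be sc-smooth if near each node it has the form $c+r^+(z)+r^-(w)$. The invariance of this condition is tested on compactly supported functions, and charts which detect it are automatically compatible. Third, we stabilize a map $u$ by marking \emph{all} points of $(h\circ u)^{-1}(Y)$, where $h$ maps the target to $\R^2$ and $Y$ is finite. By Sard's theorem, any two stable maps admit a common choice of $(h,Y)$. Properness then follows from the classical Deligne--Mumford theory, and the atlas is countable from the start.

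Several ingredients are borrowed. Obtaining a retract from a gluing map with a right inverse is the imprinting of Fish and Hofer. That the gaps between the weights absorb powers of the neck length, and the computation in Lemma \ref{base}, go back to \cite{HWZsc}. Describing a smooth structure by its smooth families is the viewpoint of diffeology \cite{So}. Siebert \cite{Si} already built spaces of non-holomorphic maps over holomorphic families. Transversal constraints occur in \cite{FO,HWZ}. The whole preimage of a submanifold of codimension two is marked by Cieliebak--Mohnke \cite{CM} and, with Sard's theorem, by Pardon \cite{P}. Putting two points into one chart is a familiar way to prove separatedness in algebraic geometry.

Apart from textbook material we quote two results: the classical Deligne--Mumford theorem (Theorem \ref{DM}) and the chain rule of the sc-calculus.

\subsection{The Space $Z$ of Stable Curves}

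Let $(Q,\omega)$ be a closed symplectic manifold, embedded in some $\R^N$, and put $S^1=\R/\mathbb Z$. A \textbf{nodal curve} is a connected compact complex curve with at most ordinary double points. It may carry ordered distinct marked points, which are not nodes. Its \textbf{components} are the connected components of its normalization, and the \textbf{special points} are the marked points and the preimages of the nodes. A component of genus $g$ with $k$ special points is \textbf{stable} if $2g-2+k>0$. The curve is stable if all its components are.

A continuous map $u$ from a nodal curve to $\R^N$ is \textbf{of class $(k,\delta)$} if it is $H^k_{\rm loc}$ away from the nodes and decays as follows. On each branch of a node $q$, in a holomorphic coordinate $z=e^{-2\pi(s+it)}$ centered at $q$, the $(s,t)$-derivatives of $u-u(q)$ up to order $k$, multiplied by $e^{\delta s}$, are square integrable for large $s$. The choice of $z$ is immaterial. For maps into $Q$ one may equally use a chart of $Q$, as in \cite{HWZ}; see Lemma \ref{standard}(2).

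\begin{definition}
Fix $\delta_0\in(0,2\pi)$. A \textbf{stable map} is a marked nodal curve with a map $u$ into $Q$ of class $(3,\delta_0)$ such that $\int_Su^*\omega\ge0$ for every component $S$, with strict inequality if $S$ is unstable. An isomorphism of stable maps is an isomorphism $\phi$ of the marked curves with $u'\circ\phi=u$. The set of isomorphism classes is the \textbf{space of stable curves} $Z=Z^{3,\delta_0}(Q,\omega)$.
\end{definition}

\begin{theorem}\label{top}
The set $Z$ has a natural topology, depending only on $\delta_0$, which is second countable and metrizable. In particular it is paracompact and Hausdorff.
\end{theorem}

Our main result is the following theorem of \cite{HWZ}. Both theorems are proved in Section \ref{structures}.

\begin{theorem}\label{main}
Let $\delta_0<\delta_1<\dots<2\pi$, and let $\varphi(r)=e^{1/r}-e$ be the exponential gluing profile. These data determine a natural polyfold structure on $Z$. Its level $m$ consists of the stable curves of class $(m+3,\delta_m)$.
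\end{theorem}

As in \cite{HWZ}, ``natural'' means that all other choices made in the construction lead to the same topology and to equivalent polyfold structures.

\section{Recollections and Technical Results}

Throughout, $C$ denotes a constant and $\nu$ an exponent. Both may change from line to line and may depend on the order of a derivative.

\subsection{Deligne--Mumford Type Spaces}

\begin{definition}
A \textbf{family} is a proper holomorphic map $\pi\colon\cC\to B$ of complex manifolds whose fibers $\cC_b$ are nodal curves, and which has a \textbf{chart} on a neighborhood $\cN$ of every point $q\in\cC$, in the following sense.
\begin{enumerate}
\item If $q$ is not a node, a chart is a function $z$ such that $(z,\pi)$ maps $\cN$ biholomorphically onto an open subset of $\C^*\times B$.
\item If $q$ is a node, a chart is a pair of functions $z,w$ which vanish at $q$, satisfy $|z|,|w|<1$, and for which $(z,w,\pi)$ maps $\cN$ biholomorphically onto an open subset of $\{zw=\lambda(b)\}$. Here $\lambda$ is holomorphic near $\pi(q)$.
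\end{enumerate}
We also require that the functions $\lambda_j$ belonging to the nodes of a fiber $\cC_b$ have linearly independent differentials at $b$.
\end{definition}

A family is \textbf{marked} by disjoint holomorphic sections $\sigma_1,\dots,\sigma_n$ avoiding the nodes. A \textbf{morphism} is a holomorphic map $\Phi\colon\cC\to\cC'$ which covers a holomorphic map $\bar\Phi\colon B\to B'$ and restricts to isomorphisms $\Phi_b$ of the (marked) fibers.

We topologize isomorphisms between fibers by the Hausdorff distance of their graphs in $\cC\times\cC'$. Since $\pi$ is proper and open, $\phi_k\to\phi$ means that the base points converge and that $\phi_k(p_k)\to\phi(p)$ whenever $p_k\to p$. Composition and inversion are continuous, and $\Phi_b$ depends continuously on $b$.

\begin{theorem}[Deligne--Mumford theory]\label{DM}
If $2g-2+n>0$, there is a marked family $\cC\to B$, called \textbf{universal}, whose fibers are stable curves of arithmetic genus $g$ with $n$ marked points, and which has the following properties.
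\begin{enumerate}
\item $B$ is second countable, and every stable curve of this type is isomorphic to a fiber.
\item Every isomorphism from a fiber of a marked family onto a fiber of $\cC$ extends to a unique germ of a morphism into $\cC$.
\item Let $b_k\to b$ and $b_k'\to b'$ in $B$, and let $\phi_k\colon\cC_{b_k}\to\cC_{b_k'}$ be isomorphisms. Then there is an isomorphism $\cC_b\to\cC_{b'}$ whose extension $\Phi$ satisfies $\Phi_{b_k}=\phi_k$ for infinitely many $k$.
\end{enumerate}
\end{theorem}

This form of the theory of \cite{DM} is proved in \cite[Theorems A and C, Section 6]{RS}. Statement (3) is the properness of the groupoid of isomorphisms between fibers. The $\lambda_j$ are independent because they are among the parameters of the plumbing construction which produces the family.

\begin{lemma}\label{units}
Let $\Phi$ be a morphism, and let $(z,w)$ and $(z',w')$ be charts at a node $q$ and at $\Phi(q)$. After possibly exchanging $z'$ and $w'$, the quotients
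\[
(z'\circ\Phi)/z,\qquad (w'\circ\Phi)/w,\qquad(\lambda'\circ\bar\Phi)/\lambda
\]
are nonvanishing holomorphic germs. In particular $(z'\circ\Phi,w'\circ\Phi)$ is a chart at $q$.
\end{lemma}

\begin{proof}
Since $\Phi$ maps nodes to nodes, $\lambda'\circ\bar\Phi$ vanishes on the smooth hypersurface $\{\lambda=0\}$, and so is divisible by $\lambda$. Hence $zw$ divides $(z'\circ\Phi)(w'\circ\Phi)$. The germs $z$ and $w$ are prime, being part of a coordinate system on $\cC$. We may assume that $z'\circ\Phi$ is a coordinate on the branch $w=0$ of the fiber through $q$, and $w'\circ\Phi$ on the branch $z=0$. Then $w$ does not divide $z'\circ\Phi$, so it divides $w'\circ\Phi$. Likewise $z$ divides $z'\circ\Phi$. Restriction to the branches shows that these two quotients do not vanish at $q$. Their product is the third quotient.
\end{proof}

The gluing profile changes the smooth structure of $B$. For $0<|a|<1$ write
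\[
a=|a|e^{-2\pi i\vartheta},\qquad R=\varphi(|a|),\qquad\lambda=e^{-2\pi(R+i\vartheta)},
\]
and put $\lambda=0$ for $a=0$. As $a\to0$,
\begin{equation}\label{profile}
|\partial_a^\alpha R|+|\partial_a^\alpha\vartheta|\le CR^2\qquad(\alpha\neq0).
\end{equation}
So $a\mapsto\lambda$ is a smooth homeomorphism of the unit disk, and a diffeomorphism away from $0$. Near a point of $B$, complete the functions $\lambda_j$ of the nodes of its fiber to holomorphic coordinates $(\lambda_j,v)$. Then replace each $\lambda_j$ by the corresponding $a_j$.

\begin{lemma}\label{base}
The coordinates $(a_j,v)$ define a smooth manifold $B^\varphi$, and the identity $B^\varphi\to B$ is a smooth homeomorphism. For every morphism, $\bar\Phi\colon B^\varphi\to B'^\varphi$ is smooth.
\end{lemma}

\begin{proof}
It suffices to show that $\bar\Phi$ is smooth in such coordinates near any point $b$, since $\Phi=\id$ then gives their compatibility. Coordinates $a_j$ or $a_j'$ which do not vanish at $b$ or $\bar\Phi(b)$ may be counted among the $v$ or $v'$. Holomorphic functions on $B$ are smooth in $(a_j,v)$, which takes care of $v'$. For a remaining coordinate $a'$, Lemma \ref{units} gives $R'=R+\gamma_1$ and $\vartheta'=\vartheta+\gamma_2$ with smooth real functions $\gamma_1,\gamma_2$. Hence
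\[
a'=\frac{a\,e^{-2\pi i\gamma_2}}{1+|a|\log\bigl(1+\gamma_1e^{-1/|a|}\bigr)}.
\]
This is smooth because $e^{-1/|a|}$ and $|a|e^{-1/|a|}$ are smooth functions of $a\in\C$.
\end{proof}

\subsection{Sc-Smoothness and Polyfolds}

We recall the vocabulary of \cite{HWZ1,HWZ3,HWZ}. No boundaries occur.

An \textbf{sc-Banach space} is a sequence $E=E_0\supset E_1\supset\cdots$ of Banach spaces with compact inclusions, whose intersection $E_\infty$ is dense in every level $E_m$. The sequence starting at $E_1$ is denoted by $E^1$. A map $f\colon U\to F$ on an open set $U\subset E$ is $\ssc^0$ if it maps each level continuously to the same level. Such a map is $\ssc^1$ if for each $x\in U\cap E_1$ there is a bounded operator $Df(x)\colon E_0\to F_0$ with
\[
\|f(x+h)-f(x)-Df(x)h\|_0=o(\|h\|_1),
\]
and if $Tf(x,h)=(f(x),Df(x)h)$ is an $\ssc^0$-map $U^1\oplus E\to F^1\oplus F$. It is $\ssc^{k+1}$ if moreover $Tf$ is $\ssc^k$. By the chain rule \cite{HWZ1}, compositions of $\ssc^k$-maps are $\ssc^k$. A map which is smooth on every level is sc-smooth, because its tangent map is again smooth on every level.

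An \textbf{M-polyfold} is a paracompact Hausdorff space with an sc-smooth atlas modeled on images of sc-smooth retractions $U\to U$. A map defined on such an image is sc-smooth if its composition with the retraction is.

An \textbf{ep-groupoid} is a groupoid whose objects $X$ and morphisms $\bX$ form M-polyfolds, with sc-smooth structure maps, subject to two conditions. The source and target maps $\so,\ta$ are surjective local sc-diffeomorphisms. Every object has an open neighborhood $V$ for which $\ta\colon\so^{-1}(\overline V)\to X$ is proper.

A \textbf{polyfold structure} on $Z$ is an ep-groupoid with a homeomorphism from its orbit space $|X|$ to $Z$. An \textbf{equivalence} is a functor which is a local sc-diffeomorphism on objects and morphisms, and which induces a homeomorphism of orbit spaces and isomorphisms of isotropy groups. Two polyfold structures are equivalent if a third one maps to both by equivalences over $Z$.

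Let $\Sigma=\R\times S^1$, with coordinate $\zeta=s+it$. Our only function space is the sc-Hilbert space $H$ with levels
\[
H_m=\{r\colon\Sigma\to\R^N\mid e^{\delta_m|s|}\partial^\gamma r\in L^2\text{ for }|\gamma|\le m+3\}.
\]
The inclusions are compact by Rellich's theorem, and $C_c^\infty(\Sigma)$ is dense in every level. Sobolev's inequality gives
\begin{equation}\label{sob}
|\partial^\gamma r(\zeta)|\le Ce^{-\delta_m|s|}\|r\|_m\qquad(|\gamma|\le m+1).
\end{equation}
We write $r\at z=r(\zeta)$ for $z=e^{-2\pi\zeta}$, and $r\at0=0$. This is a continuous function of $z\in\C$.

The next three lemmas are proved in Section \ref{app}. In them, $P$ is an open subset of a Euclidean space.

\begin{lemma}\label{crit}
Let $E,F$ be sc-Banach spaces, and let $D\subset E_\infty$ be a subspace which is dense in every level. Let $T_b\colon D\to F_\infty$, $b\in P$, be linear maps. Assume that $b\mapsto T_br$ is smooth into every $F_m$ for each $r\in D$, and that for all $\alpha$ and $m$
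\[
\|\partial_b^\alpha T_br\|_m\le C\|r\|_{m+|\alpha|}\qquad(r\in D),
\]
locally uniformly in $b$. Then $(b,r)\mapsto T_br$ extends to an sc-smooth map $P\times E\to F$.
\end{lemma}

\begin{lemma}\label{subst}
Let $\Omega\subset P\times\Sigma$ be open, and let $\chi\colon\Omega\to\R$ and $\psi\colon\Omega\to\Sigma$ be smooth. Let $K$ be the support of $\chi$ in $\Omega$, and put $\tau=|\operatorname{Re}\psi|$. Assume the following.
\begin{enumerate}
\item The map $(b,\zeta)\mapsto(b,\psi(b,\zeta))$ is a proper injection of $K$ into $P\times\Sigma$.
\item On $K$ we have $|s|\le\tau+C$ and $|\det\partial_\zeta\psi|\ge1/C$.
\item On $K$, the function $\chi$ and all derivatives of $\chi$ and $\psi$ are $O((1+\tau)^\nu)$. They are bounded if no derivative in $b$ is taken.
\end{enumerate}
Then $(b,r)\mapsto\chi(b,\cdot)\,r(\psi(b,\cdot))$, extended by zero, is an sc-smooth map $P\times H\to H$.
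\end{lemma}

\begin{lemma}\label{standard}
The following maps are sc-smooth.
\begin{enumerate}
\item The evaluation $(\zeta,r)\mapsto r(\zeta)$ on $\Sigma\times H$.
\item The map $(c,r)\mapsto G(c+r)-G(c)$ from $\R^N\oplus H$ to $H$, where $G\colon\R^N\to\R^{N'}$ is smooth and the target $H$ is formed with $\R^{N'}$.
\item The map assigning to $r$ near $r_0\in H$ the unique solution $\zeta$ near $\zeta_0$ of $h(r(\zeta))=h(r_0(\zeta_0))$. Here $h\colon\R^N\to\R^2$ is smooth and $d(h\circ r_0)(\zeta_0)$ is invertible.
\end{enumerate}
\end{lemma}

\subsection{Functions Near a Node}

From now on the parameter $b$ varies in $B^\varphi$. Let $z$ be a function belonging to a chart with domain $\cN$, and let $v$ be a function on $\cC_b\cap\cN$. We denote by $[v]_z$ the function on $\Sigma$ obtained by writing $v|_{\{z\ne0\}}$ in the coordinate $\zeta$, where $z=e^{-2\pi\zeta}$, and extending by zero.

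If $z$ and $\xi$ are non-nodal charts and $\chi$ is smooth with compact support in their common domain, Lemma \ref{subst} applies trivially, locally in $b$. Thus
\begin{equation}\label{compact}
(b,r)\mapsto[\chi\,r\at\xi]_z\quad\text{is sc-smooth.}
\end{equation}
Note that each function of a nodal chart is a non-nodal chart where it does not vanish.

Now let $(z,w)$ be a chart at a node $q\in\cC_{b_0}$. A \textbf{cut-off for $z$} is a function
\[
\beta=\beta_0\bigl(\tfrac1{2\pi}\log|w/z|\bigr),
\]
where $\beta_0$ is smooth, equals $1$ near $-\infty$, and equals $0$ near $+\infty$. It is smooth away from the nodes. On a singular fiber it is $1$ on the branch $w=0$ and $0$ on the branch $z=0$. The function $1-\beta$ is a cut-off for $w$.

The \textbf{midpoint} $\mu(b)\in\cC_b$ is the point with $z=|\lambda(b)|^{1/2}$ if $\lambda(b)\neq0$, and the node otherwise. In the first case the values of $r\at z$ and $r\at w$ at $\mu(b)$ are $r(R/2)$ and $r(R/2+i\vartheta)$.

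The following lemma contains all the analysis at a node. It also holds with $z$ and $w$ exchanged.

\begin{lemma}\label{node}
Let $\beta$ be a cut-off for $z$ and let $\kappa\in C_c^\infty(\cN)$. For $b$ near $b_0$ the following maps are sc-smooth.
\begin{enumerate}
\item The map $(b,r)\mapsto[\kappa\beta\,r\at\xi]_z$, where $\xi=z$ or $\xi=w$. If $\supp\kappa$ is sufficiently close to $q$, then $\xi$ may be either function of any other chart at $q$.
\item The maps $(b,r)\mapsto\ell_b(r)$ and $(b,r)\mapsto\ell_b(r)[\kappa\beta]_z$, where $\ell_b(r)$ is $r(R/2)$ or $r(R/2+i\vartheta)$. Both maps are defined to be zero if $\lambda(b)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P$ be a small coordinate neighborhood of $b_0$ in $B^\varphi$, one of whose coordinates is the $a$ belonging to $\lambda$.

(1) We apply Lemma \ref{subst} on the set $\Omega$ of points over $P$ at which $z$ and $\xi$ are defined and nonzero. We use the coordinates $(b,\zeta)$, and take $\chi=\kappa\beta$ and $\xi=e^{-2\pi\psi}$. On $K$ we have $|w|\le C|z|$.

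The map $(\xi,\pi)$ is injective on $K$. A sequence in $K$ along which $(b,\psi)$ converges accumulates at a point of $\supp\kappa$ where $\xi\ne0$. This point is not a node, so $z\neq0$ there and the point lies in $K$. This proves the first hypothesis.

By continuity it suffices to check the other two where $a\ne0$. There
\[
w=e^{-2\pi(R+i\vartheta-\zeta)},\qquad\beta=\beta_0(2s-R),\qquad 0\le s\le R/2+C\ \text{ on }K.
\]
By \eqref{profile}, every derivative of $w$ in $(b,\zeta)$ is $O(R^\nu e^{-\pi R})$ on $K$. So $z$, $w$ and the holomorphic coordinates of $B$ have bounded derivatives of all orders on $K$. The same then holds for every smooth function defined near $\supp\kappa$. By Lemma \ref{units},
\[
\psi=\zeta+g\qquad\text{or}\qquad\psi=R+i\vartheta-\zeta+g,
\]
where $g$ is holomorphic near $\supp\kappa$, and $g=0$ if $\xi\in\{z,w\}$. Since $\partial_\zeta=-2\pi(z\partial_z-w\partial_w)$, we have $|\partial_\zeta g|\le1/2$ near $q$. In the first case $\tau=s+O(1)$. In the second case $\tau=R-s+O(1)\ge R/2-C$. This gives the second hypothesis.

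The only derivatives of $\chi$ and $\psi$ which can be unbounded are those in which a $b$-derivative falls on $R$ or $\vartheta$. They are $O(R^\nu)$, and they occur only in the second case or where $|2s-R|\le C$. In both situations $R\le2\tau+C$, which gives the third hypothesis.

(2) We apply Lemma \ref{crit} with $D=C_c^\infty(\Sigma)$. For $r\in D$ both maps vanish near $a=0$, so they are smooth in $b$. Let $a\ne0$ and $|\alpha|\le k$. By \eqref{profile}, \eqref{sob} and the bounds just obtained,
\[
|\partial_b^\alpha\ell_b(r)|\le CR^\nu e^{-\delta_{m+k}R/2}\|r\|_{m+k},\qquad
\|\partial_b^\alpha[\kappa\beta]_z\|_m\le CR^\nu e^{\delta_mR/2},
\]
with $\nu=0$ if $k=0$. For $k\geq1$ the gap $\delta_{m+k}>\delta_m$ absorbs the powers of $R$. The required estimates follow from the Leibniz rule.
\end{proof}

\subsection{The M-Polyfold of Maps on a Family}

For a family $\cC\to B$, let $\cM(\cC)$ be the set of pairs $(b,u)$ in which $u\colon\cC_b\to\R^N$ is of class $(3,\delta_0)$. Let $\cU$ denote an open subset of an sc-Banach space.

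\begin{definition}\label{adm}
A map $y\mapsto(b(y),u_y)$ from $\cU$ to $\cM(\cC)$ is \textbf{admissible} if $b\colon\cU\to B^\varphi$ is sc-smooth and the following holds. For all $y_0\in\cU$ and $q\in\cC_{b(y_0)}$ there is a chart at $q$ such that, for $y$ near $y_0$ and on a fixed neighborhood of $q$,
\[
u_y=\begin{cases}r_y\at z&\text{if $q$ is not a node,}\\
c_y+r^+_y\at z+r^-_y\at w&\text{if $q$ is a node,}\end{cases}
\]
where $c_y\in\R^N$ and $r_y,r_y^\pm\in H$ depend sc-smoothly on $y$.
\end{definition}

Admissibility is local and is preserved by sc-smooth changes of the parameter $y$. By Lemma \ref{standard}(1), the value of $u_y$ at a non-nodal point whose coordinate depends sc-smoothly on $y$ is sc-smooth. If $c_y$ is sc-smooth, the constant maps $u_y\equiv c_y$ are admissible.

\begin{lemma}\label{calc}
Let $y\mapsto(b(y),u_y)$ be admissible.
\begin{enumerate}
\item It has a representation as above in every chart at $q$. At a node one can take $c_y=u_y(\mu(b(y)))$.
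\item Admissibility is preserved by sums, by products with smooth functions on $\cC$ which are constant near each node, and by composition with smooth maps $G\colon\R^N\to\R^{N'}$.
\item If $\Phi$ is a morphism, then $y\mapsto(\bar\Phi(b(y)),u_y\circ\Phi_{b(y)}^{-1})$ is admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
In each step $\kappa$ has small support and equals $1$ near $q$.

(1) At a non-nodal point use \eqref{compact}. At a node, let $(z,w)$ be the new chart and $\xi$ a function of the old one. Near $q$,
\[
r\at\xi=[\kappa\beta\,r\at\xi]_z\at z+[\kappa(1-\beta)\,r\at\xi]_w\at w,
\]
and Lemma \ref{node}(1) applies to both terms. In the new chart, $\ell=u(\mu(b))-c$ is a sum of two of the expressions in Lemma \ref{node}(2), and near $q$
\[
\ell=\bigl(\ell\,[\kappa\beta]_z\bigr)\at z+\bigl(\ell\,[\kappa(1-\beta)]_w\bigr)\at w.
\]
So we may add $\ell$ to $c$ and subtract these two terms from $r^+$ and $r^-$.

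(2) Sums and products are covered by (1) and \eqref{compact}. Composition at a non-nodal point is covered by Lemma \ref{standard}(2). At a node, take a second cut-off $\tilde\beta$ for $z$ which equals $1$ on $\supp\beta$, and put
\[
\tilde r=[\kappa\tilde\beta\,(r^+\at z+r^-\at w)]_z,\qquad\hat r=G(c+\tilde r)-G(c).
\]
Near $q$ we have $\beta\,(G(u)-G(c))=[\kappa\beta\,\hat r\at z]_z\at z$. The element $[\kappa\beta\,\hat r\at z]_z$ depends sc-smoothly on $y$ by Lemmas \ref{standard}(2) and \ref{node}(1). The term with $1-\beta$ is symmetric.

(3) The base map is sc-smooth by Lemma \ref{base}. Charts at $\Phi(q)$ pull back to charts at $q$, by Lemma \ref{units} in the nodal case. By (1), $u_y$ has a representation in the pulled back chart. The same functions represent $u_y\circ\Phi_{b(y)}^{-1}$. Indeed, since $\pi$ is proper, $\Phi_b^{-1}$ maps points near $\Phi(q)$ to points near $q$ when $b$ is near $\pi(q)$.
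\end{proof}

\begin{theorem}\label{maps}
The set $\cM(\cC)$ is a second countable metrizable M-polyfold, for which a map $\cU\to\cM(\cC)$ is sc-smooth if and only if it is admissible. Its level $m$ consists of the maps of class $(m+3,\delta_m)$, and its topology depends only on $\delta_0$.
\end{theorem}

\begin{proof}
Cover a fiber $\cC_{b_0}$ by finitely many chart domains $\cN_i$. Let the indices $i\in I$ belong to non-nodal charts, and the indices $i\in J$ to pairwise disjoint charts at the nodes, with cut-offs $\beta_i$ and midpoints $\mu_i$. Choose $\kappa_i,\tilde\kappa_i\in C_c^\infty(\cN_i)$ with $\tilde\kappa_i=1$ on $\supp\kappa_i$ and $\sum\kappa_i=1$ near $\cC_{b_0}$. Let $U$ be a coordinate neighborhood of $b_0$ in $B^\varphi$, so small that $\sum\kappa_i=1$ on $\pi^{-1}(U)$ and all $\mu_i$ are defined on $U$. Let $\cM_U$ be the part of $\cM(\cC)$ over $U$, and put
\[
E=H^I\oplus(\R^N\oplus H\oplus H)^J.
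\]
Define $\oplus\colon U\times E\to\cM_U$ by $\oplus(b,e)=(b,u)$, where
\begin{equation}\label{plus}
u=\sum_{i\in I}\tilde\kappa_i\,r_i\at{z_i}
+\sum_{i\in J}\Bigl(\kappa_ic_i+\tilde\kappa_i\bigl(r_i^+\at{z_i}+r_i^-\at{w_i}\bigr)\Bigr).
\end{equation}
Define $f\colon\cM_U\to U\times E$ by $f(b,u)=(b,e)$, where
\begin{gather*}
r_i=[\kappa_iu]_{z_i},\qquad c_i=u(\mu_i(b)),\\
r_i^+=[\kappa_i\beta_i(u-c_i)]_{z_i},\qquad r_i^-=[\kappa_i(1-\beta_i)(u-c_i)]_{w_i}.
\end{gather*}
Then $\oplus\circ f=\id$. The formulas also show that $u$ is of class $(m+3,\delta_m)$ if and only if $f(b,u)\in U\times E_m$.

\emph{The map $\oplus$ is admissible.} At a node this is the definition. At any other point $q$ we use \eqref{compact}. The only exception is a term $r_i^-\at{w_i}$ with $w_i(q)=0$, or symmetrically $r_i^+\at{z_i}$ with $z_i(q)=0$. In the first case $\beta_i=1$ near $q$, so Lemma \ref{node}(1) applies, and the second case is the same.

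\emph{The composition of $f$ with an admissible map is sc-smooth.} We work near $y_0$. The component $c_i$ is sc-smooth by Lemma \ref{calc}(1) if $\lambda_i(b(y_0))=0$, and is an evaluation at a non-nodal point otherwise. For $r_i^+$, take a finite partition of unity near $\cC_{b(y_0)}$, subordinate to small neighborhoods on which the admissible map $u_y-c_i$ is represented. A piece at a non-nodal point has the form \eqref{compact}. At the node in $\cN_i$, if there is one, Lemma \ref{calc}(1) writes $u_y-c_i$ as $r^+\at{z_i}+r^-\at{w_i}$, so Lemma \ref{node}(1) applies. The pieces at the other nodes vanish. The components $r_i^-$ and $r_i$ are treated in the same way.

Give $\cM(\cC)$ the finest topology for which all admissible maps are continuous. Then $\cM_U$ is open, and $f$ and $\oplus$ are continuous. So $f$ is a homeomorphism onto the image of the sc-smooth retraction $f\circ\oplus$. For two such charts, $f'\circ\oplus$ is sc-smooth, so they are compatible. A map $g$ for which $f\circ g$ is sc-smooth equals $\oplus\circ f\circ g$, and is therefore admissible.

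The topology of $\cM_U$ is induced by $f$ from $U\times E_0$, so it depends only on $\delta_0$. The part of $\cM(\cC)$ over a compact subset of $U$ is closed and metrizable. Hence $\cM(\cC)$ is Hausdorff and regular. It is second countable because $B$ and $E_0$ are, and so it is metrizable by Urysohn's theorem.
\end{proof}

We also need a weaker convergence. We write $(b_k,u_k)\wto(b,u)$ if $b_k\to b$, if $u_k(p_k)\to u(p)$ whenever $p_k\to p$, and if $u_k\to u$ in $C^1_{\rm loc}$ in non-nodal charts.

\begin{lemma}\label{weak}
If $b_k\to b$ in $U$ and $e_k\to e$ weakly in $E_0$, then $\oplus(b_k,e_k)\wto\oplus(b,e)$. In particular, $x_k\to x$ in $\cM(\cC)$ implies $x_k\wto x$.
\end{lemma}

\begin{proof}
By Rellich's theorem and \eqref{sob}, the $H$-components of $e_k$ and their first derivatives converge uniformly on $\Sigma$, and they decay uniformly as $|s|\to\infty$. The cylinder coordinates of $z_i$ and $w_i$ are related by the isometry $\zeta\mapsto R+i\vartheta-\zeta$. The claim is now read off from \eqref{plus}.
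\end{proof}

\section{The Polyfold Structures}\label{structures}

\subsection{Uniformizing Families of Stable Curves}

\begin{definition}
A \textbf{constraint} is a pair $(h,Y)$, where $h\colon Q\to\R^2$ is smooth and $Y\subset\R^2$ is finite. For a stable map $x$ with underlying map $u$, put $\Xi(x)=(h\circ u)^{-1}(Y)$. We call $x$ \textbf{adapted} to the constraint if
\begin{enumerate}
\item $\Xi(x)$ contains no node and no marked point;
\item $d(h\circ u)$ is invertible at every point of $\Xi(x)$, so that $\Xi(x)$ is finite;
\item the domain becomes stable when the points of $\Xi(x)$ are marked as well.
\end{enumerate}
The constraint is \textbf{rational} if $Y\subset\mathbb Q^2$ and $h$ is the restriction of a linear map $\R^N\to\R^2$ with rational coefficients.
\end{definition}

Every isomorphism $x\to x'$ maps $\Xi(x)$ onto $\Xi(x')$.

\begin{lemma}\label{sard}
Any finitely many stable maps are adapted to one and the same rational constraint.
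\end{lemma}

\begin{proof}
Every unstable component has positive symplectic area, and so contains a non-nodal point at which $du$ has rank two. Choose a rational linear $h$ for which $d(h\circ u)$ is invertible at these finitely many points.

For each of the given maps, the nodes, the marked points and the critical points of $h\circ u$ form a compact set. Its image in $\R^2$ has measure zero by Sard's theorem, which holds for $C^1$-maps between surfaces. The complement $W$ of the union of these images is thus open and dense. The image of an unstable component under $h\circ u$ has interior points, so it contains three rational points of $W$. Let $Y$ consist of three such points for each unstable component.
\end{proof}

\begin{lemma}\label{persist}
Let $\cC$ be a marked family, and let $x_k=(b_k,u_k)\wto x=(b,u)$, where all maps take values in $Q$. If $x$ is a stable map, then so is $x_k$ for large $k$. If $x$ is moreover adapted to $(h,Y)$, with $\Xi(x)=\{p_1,\dots,p_l\}$, then for large $k$ so is $x_k$, and $\Xi(x_k)=\{p_1^k,\dots,p_l^k\}$ with $p_i^k\to p_i$.
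\end{lemma}

\begin{proof}
For large $k$ there is a map $\cC_{b_k}\to\cC_b$, close to the inclusion into $\cC$, which collapses one circle for each smoothed node. Elsewhere it is an orientation preserving homeomorphism respecting the marked points. Its composition with $u$ is uniformly close to $u_k$, and hence homotopic to it.

A component $S$ of $\cC_{b_k}$ corresponds to a collection of components $S_j$ of $\cC_b$. Symplectic area is homological, so $\int_Su_k^*\omega=\sum\int_{S_j}u^*\omega\geq0$. The number $2g-2+\#\{\text{special points}\}$ is minus an Euler characteristic, and is additive in the same way. So if $S$ is unstable, then some $S_j$ is unstable and the area of $S$ is positive. This proves the first claim, and shows that stability of marked curves is an open condition.

Near $p_i$, the $C^1$-convergence gives exactly one solution of $h\circ u_k\in Y$. It is nondegenerate and converges to $p_i$. Uniform convergence excludes solutions elsewhere.
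\end{proof}

\begin{definition}
Let $\cC\to B$ be a universal family with $n+l$ sections, and let $(h,Y)$ be a constraint. The associated \textbf{uniformizer} $\cO\subset\cM(\cC)$ consists of those $x=(b,u)$ which, with the marked points $\sigma_1(b),\dots,\sigma_n(b)$, are stable maps into $Q$ adapted to $(h,Y)$, and for which
\[
\Xi(x)=\{\sigma_{n+1}(b),\dots,\sigma_{n+l}(b)\}.
\]
\end{definition}

By Lemma \ref{persist}, $\cO$ is an open subset of
\begin{equation}\label{A}
A=\{(b,u)\mid u(\cC_b)\subset Q,\ \ h(u(\sigma_{n+i}(b)))\in Y\text{ for }i=1,\dots,l\}.
\end{equation}
The set $A$ is closed under the convergence $\wto$.

\begin{proposition}\label{unif}
A uniformizer $\cO$ is an M-polyfold, with the topology and levels induced from $\cM(\cC)$. A map $\cU\to\cO$ is sc-smooth if and only if it is admissible. This structure does not depend on the embedding $Q\subset\R^N$.
\end{proposition}

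\begin{proof}
Let $x_0=(b_0,u_0)\in\cO$, and write $u_i=u(\sigma_{n+i}(b))$. At the point $q_i=u_0(\sigma_{n+i}(b_0))$ the map $h$ is a submersion, so $h^{-1}(Y)$ is a submanifold near $q_i$. Choose smooth maps $\rho,\rho_i\colon\R^N\to\R^N$ such that $\rho$ retracts a neighborhood of $Q$ onto $Q$, and $\rho_i$ is near $q_i$ a retraction onto $h^{-1}(Y)$. Choose smooth functions $\kappa_i$ on $\cC$ which have small disjoint supports away from the nodes and equal $1$ near $\sigma_{n+i}(b_0)$. The map
\[
\mathcal R(b,u)=\Bigl(b,\ \rho\circ\Bigl(u+\sum_i\kappa_i\cdot(\rho_i(u_i)-u_i)\Bigr)\Bigr)
\]
preserves admissibility by Lemma \ref{calc}(2), and so is sc-smooth.

Let $W_0$ be a small open neighborhood of $x_0$ in a chart domain $\cM_U$. Then $\mathcal R(W_0)\subset A$, and $\mathcal R$ is the identity on $A\cap W_0=\cO\cap W_0$. Hence $\mathcal R$ retracts $W=W_0\cap\mathcal R^{-1}(W_0)$ onto $\cO\cap W_0$. Consequently $f(\cO\cap W_0)$ is the image of the sc-smooth retraction $f\circ\mathcal R\circ\oplus$ of $\oplus^{-1}(W)$. The restrictions of the maps $f$ are therefore compatible charts, and Theorem \ref{maps} gives the first two statements.

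For a second embedding, the identity of $Q$ extends to smooth maps between the two Euclidean spaces. By Lemma \ref{calc}(2), both embeddings have the same admissible maps.
\end{proof}

\subsection{Compatibility of Uniformizers}

We shall use the following construction twice. Let $\cC\to B$ be a marked family, and let $p_1,\dots,p_l$ be distinct points of $\cC_b$ which are neither nodes nor marked. Choose charts $z_i$ at $p_i$. Let $\tilde B$ be a small neighborhood of $\tilde b=(b,z_1(p_1),\dots,z_l(p_l))$ in $B\times\C^l$, and let $\tilde\cC\to\tilde B$ be the pull-back of $\cC$. It has $l$ additional sections, the $i$-th one being the point near $p_i$ at which $z_i$ equals the $i$-th new coordinate. We call $\tilde\cC$ the \textbf{enlargement} of $\cC$ by the points $p_i$. Note that $\tilde B^\varphi$ is open in $B^\varphi\times\C^l$, and that charts of $\cC$ give charts of $\tilde\cC$.

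\begin{proposition}\label{compat}
Let $\cO,\cO'$ be uniformizers, and let $\phi\colon x\to x'$ be an isomorphism of stable maps with $x\in\cO$ and $x'\in\cO'$.
\begin{enumerate}
\item There are an open neighborhood $V$ of $x$, an sc-smooth map $F\colon V\to\cO'$, and isomorphisms $\phi_y\colon y\to F(y)$ depending continuously on $y\in V$, such that $F(x)=x'$ and $\phi_x=\phi$.
\item Let $x_k\to x$ in $\cO$, let $x_k'\in\cO'$, and let $\phi_k\colon x_k\to x_k'$ be isomorphisms converging to $\phi$. Then $x_k'=F(x_k)$ and $\phi_k=\phi_{x_k}$ for large $k$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The stable map $x$ is adapted to the constraint $(h',Y')$ of $\cO'$. Its set $\Xi'(x)$ consists of the points $p_i=\phi^{-1}(\sigma'_{n+i}(b'))$. Enlarge $\cC$, marked with its first $n$ sections only, by these points. By Theorem \ref{DM}(2), $\phi$ extends to a morphism $\Phi\colon\tilde\cC\to\cC'$.

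By Lemma \ref{persist}, every $y=(b_y,u_y)$ near $x$ is adapted to $(h',Y')$, and $\Xi'(y)$ consists of points $p_i(y)$ near $p_i$. These determine a point $\tilde b_y\in\tilde B$. Put
\[
\phi_y=\Phi_{\tilde b_y},\qquad F(y)=\bigl(\bar\Phi(\tilde b_y),\,u_y\circ\phi_y^{-1}\bigr)\in\cO'.
\]
Let $y$ run through an admissible map. By Lemma \ref{standard}(3), applied to a smooth extension of $h'$, the coordinates $z_i(p_i(y))$ are sc-smooth. So $(\tilde b_y,u_y)$ is admissible for $\tilde\cC$, and $F(y)$ is admissible by Lemma \ref{calc}(3). Hence $F$ is sc-smooth, and $\phi_y$ is continuous in $y$.

(2) The isomorphisms $\theta_k=\phi_k\circ\phi_{x_k}^{-1}\colon F(x_k)\to x_k'$ converge to the identity. They preserve $\Xi'$, so they permute the last sections of $\cC'$. For large $k$ the permutation is trivial, and $\theta_k$ is an isomorphism of marked fibers of $\cC'$. By Theorem \ref{DM}(3), every subsequence contains infinitely many restrictions of one morphism. This morphism extends the identity, so it is the identity by Theorem \ref{DM}(2). Hence $\theta_k=\id$ for large $k$.
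\end{proof}

An \textbf{atlas} is a countable disjoint union $X$ of open subsets of uniformizers, such that every stable map is isomorphic to a point of $X$. Atlases exist. Indeed, by Lemma \ref{sard} and Theorem \ref{DM}(1), it suffices to take one uniformizer for each triple $(g,n,l)$ and each rational constraint.

Let $\bX$ be the set of triples $(x,\phi,x')$ in which $x,x'\in X$ and $\phi\colon x\to x'$ is an isomorphism of stable maps. It is metrizable, with the topology given by the convergence of $x$, $\phi$ and $x'$. All structure maps of the groupoid $(X,\bX)$ are continuous.

\begin{proposition}\label{etale}
The space $\bX$ is an M-polyfold for which $\so$ and $\ta$ are surjective local sc-diffeomorphisms and all structure maps are sc-smooth.
\end{proposition}

\begin{proof}
By Proposition \ref{compat}(1), $y\mapsto(y,\phi_y,F(y))$ is a continuous local section of $\so$ through $(x,\phi,x')$. By part (2), its image is a neighborhood of this point. So $\so$ is a local homeomorphism, and we use it to transport the charts of $X$ to $\bX$. A continuous map into $\bX$ is then sc-smooth if and only if its composition with $\so$ is.

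Locally $\ta=F\circ\so$, so $\ta$ is sc-smooth. The unit, the inversion and the multiplication are sc-smooth, because their compositions with $\so$ are the identity, $\ta$, and the source of one factor. The inversion is an involution, hence an sc-diffeomorphism, and so $\ta$ is a local sc-diffeomorphism. The units show that $\so$ and $\ta$ are surjective.
\end{proof}

\subsection{Compactness Properties}

The next lemma takes the place of the bubbling-off analysis.

\begin{lemma}\label{isom}
Let $x_k\wto x$ and $x_k'\wto x'$ be sequences of stable maps on two marked families, whose limits are stable maps. Then every sequence of isomorphisms $\phi_k\colon x_k\to x_k'$ has a subsequence converging to an isomorphism $\phi\colon x\to x'$.
\end{lemma}

\begin{proof}
By Lemma \ref{sard}, $x$ and $x'$ are adapted to a common constraint. Let $p_i^k\to p_i$ and $p_i'^k\to p_i'$ be the points given by Lemma \ref{persist}. The map $\phi_k$ sends $\Xi(x_k)$ onto $\Xi(x_k')$. After passing to a subsequence and renumbering, $\phi_k(p_i^k)=p_i'^k$.

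Enlarge the two families by the points $p_i$ and $p_i'$. Then $\phi_k$ is an isomorphism between marked fibers over points $\tilde b_k\to\tilde b$ and $\tilde b_k'\to\tilde b'$. The fibers over $\tilde b$ and $\tilde b'$ are stable curves of the same type. By Theorem \ref{DM}(1) and (2), both enlargements admit morphisms $\Phi,\Phi'$ into the same universal family near these points. By Theorem \ref{DM}(3), a subsequence of $\Phi'_{\tilde b_k'}\circ\phi_k\circ\Phi_{\tilde b_k}^{-1}$ converges. Hence a subsequence of $\phi_k$ converges to an isomorphism $\phi$ of marked curves. The identity $u_k'\circ\phi_k=u_k$ passes to the limit.
\end{proof}

\begin{proposition}\label{proper}
Every point of an atlas $X$ has an open neighborhood $V$ for which $\ta\colon\so^{-1}(\overline V)\to X$ is proper.
\end{proposition}

\begin{proof}
The given point $x_0$ lies in an open subset $X_0$ of a uniformizer, which is one of the pieces of $X$. It is open in the set $A$ of \eqref{A}. Take a chart $f$ of $\cM(\cC)$ at $x_0$, and write $f(x_0)=(b_0,e_0)$. Let $L\subset U\times E$ be the product of a compact neighborhood of $b_0$ with a closed ball around $e_0$, so small that $\oplus(L)\cap A\subset X_0$. Put $V=X_0\cap f^{-1}(\operatorname{int}L)$. Since $f^{-1}(L)$ is closed in $\cM(\cC)$, it contains $\overline V$.

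Let $(x_k,\phi_k,x_k')$ be morphisms with $x_k\in\overline V$ and $x_k'\to x'$. We have to find a convergent subsequence. Closed balls in a Hilbert space are weakly compact, so we may assume that $f(x_k)$ converges weakly to a point $(b,e)\in L$. By Lemma \ref{weak}, $x_k\wto x:=\oplus(b,e)$. Then $x\in\oplus(L)\cap A\subset X_0$.

By Lemma \ref{isom} we may assume that $\phi_k$ converges to an isomorphism $\phi\colon x\to x'$. Proposition \ref{compat}, applied to $\phi_k^{-1}\to\phi^{-1}$, gives $x_k=F(x_k')$ for large $k$. Hence $x_k\to x$ in $X$, and the morphisms converge.
\end{proof}

\subsection{The Topology on $Z$}

By Propositions \ref{etale} and \ref{proper}, every atlas $X$ is an ep-groupoid. The natural map $|X|\to Z$ is a bijection, and we give $Z$ the quotient topology.

\begin{proposition}\label{metr}
This topology is second countable and metrizable.
\end{proposition}

\begin{proof}
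The saturation of a set $W\subset X$ is $\ta(\so^{-1}(W))$. It is open if $W$ is open. So $X\to Z$ is an open map, and $Z$ is second countable.

Let $V$ be as in Proposition \ref{proper}. Proper maps into metrizable spaces are closed, so every closed set $W\subset\overline V$ has closed image in $Z$. Taking for $W$ a point, we see that points of $Z$ are closed. Taking for $W$ small closed neighborhoods, we see that $Z$ is regular. Urysohn's theorem completes the proof.
\end{proof}

\subsection{The Polyfold Structure on the Space $Z$}

\begin{proof}[Proof of Theorems \ref{top} and \ref{main}]
We have shown that every atlas defines a second countable metrizable topology and a polyfold structure on $Z$. The levels are as claimed, by Theorem \ref{maps} and Proposition \ref{unif}. The M-polyfold structure of a uniformizer is determined by its admissible maps. It therefore involves no choice of charts, cut-offs or embedding, and its topology depends only on $\delta_0$. It remains to compare two atlases $X$ and $X'$, which may use different universal families and constraints.

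Every point of $X$ is isomorphic to a point of $X'$. By Proposition \ref{compat}, we can cover $X$ by countably many open sets, each carrying a map $F$ into $X'$ and isomorphisms $\phi_y\colon y\to F(y)$. The maps $F$ are local sc-diffeomorphisms, by Proposition \ref{etale} applied to the atlas $X\sqcup X'$. The disjoint union $X''$ of these open sets is again an atlas. It has a functor to $X$ given by the inclusions, and a functor to $X'$ given by
\[
y\mapsto F(y),\qquad(y,\phi,y')\mapsto\bigl(F(y),\ \phi_{y'}\circ\phi\circ\phi_y^{-1},\ F(y')\bigr).
\]
Both functors are local sc-diffeomorphisms on objects. On morphisms they are continuous and commute with $\so$, so they are local sc-diffeomorphisms there too. They are fully faithful and induce the identity of the set $Z$. The induced maps of orbit spaces are continuous open bijections. Hence both functors are equivalences, and $X$ and $X'$ define the same topology and equivalent polyfold structures.
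\end{proof}

\begin{remark}
The bound $\delta_m<2\pi$ was not used; in \cite{HWZ} it serves the Fredholm theory. The glued maps of \cite{HWZ} have the form $c+\beta r^+\at z+(1-\beta)r^-\at w$ on a neck, so they are admissible there by Lemma \ref{node}(1). A chart-by-chart comparison with the atlas of \cite{HWZ} is not needed for Theorem \ref{main}, and we have not carried it out.
\end{remark}

\section{Appendices}\label{app}

\subsection{Proof of Lemma \ref{crit}}

By density, $\partial_b^\alpha T_b$ extends to operators $E_{m+|\alpha|}\to F_m$ which are bounded locally uniformly in $b$. For fixed $r$, the map $b\mapsto\partial_b^\alpha T_br$ is a locally uniform limit of continuous maps. So $\partial_b^\alpha T_br$ is jointly continuous in $(b,r)$. In particular $T$ is $\ssc^0$, and the identity
\[
(T_{b+h}-T_b)r=\int_0^1dT_{b+\theta h}(h)\,r\,d\theta
\]
in $F_0$ extends to all $r\in E_1$. For $r,r'\in E_1$ it gives
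\begin{multline*}
T_{b+h}(r+r')-T_br-T_br'-dT_b(h)r\\
=\int_0^1(dT_{b+\theta h}-dT_b)(h)\,r\,d\theta+(T_{b+h}-T_b)r'.
\end{multline*}
The norm of the right side in $F_0$ is $o(|h|)+O(|h|\,\|r'\|_1)$. Hence $T$ is $\ssc^1$, and the vector part of its tangent map is
\[
(b,h;r,r')\mapsto\bigl(T_br,\ T_br'+dT_b(h)r\bigr).
\]
This is a family of linear maps $E^1\oplus E\to F^1\oplus F$ with parameter $(b,h)$. It satisfies the hypotheses of the lemma on $D\oplus D$. By induction on $k$, every family satisfying these hypotheses is $\ssc^k$. \qed

\subsection{Proof of Lemma \ref{subst}}

We apply Lemma \ref{crit} to $T_br=\chi\cdot(r\circ\psi)$ with $D=C_c^\infty(\Sigma)$. Let $r\in D$. By (1), the support of $\chi\cdot(r\circ\psi)$ is compact over every compact subset of $P$. Its extension by zero is therefore smooth on $P\times\Sigma$, and $b\mapsto T_br$ is smooth into every $H_m$.

Let $|\gamma|\le m+3$. The derivative $\partial_b^\alpha\partial_\zeta^\gamma(T_br)$ is a sum of terms $g\cdot(\partial^{\gamma'}r)\circ\psi$ with $|\gamma'|\le m+3+|\alpha|$ and $g$ supported in $K$. By (3), $|g|\le C(1+\tau)^\nu$, where $\nu=0$ if $\alpha=0$. Since the weights increase strictly, (2) gives
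\[
e^{\delta_m|s|}|g|\le Ce^{\delta_{m+|\alpha|}\tau}.
\]
Now change variables by $\psi(b,\cdot)$, which on $K$ is injective and has Jacobian bounded below. We obtain $\|\partial_b^\alpha T_br\|_m\le C\|r\|_{m+|\alpha|}$. The extension of $T$ to $H$ is given by the same formula, because convergence in $H_0$ implies pointwise convergence. \qed

\subsection{Proof of Lemma \ref{standard}}

(1) This follows from Lemma \ref{crit} and \eqref{sob}.

(2) The space $\mathcal A=\R\oplus H^{m+3}(\Sigma)$ is a Banach algebra on which composition with smooth functions acts smoothly. The level $H_m=e^{-\delta_m\sqrt{1+s^2}}H^{m+3}(\Sigma,\R^N)$ embeds continuously in $\mathcal A^N$ and is a Banach module over $\mathcal A$. So
\[
G(c+r)-G(c)=\Bigl(\int_0^1dG(c+\theta r)\,d\theta\Bigr)r
\]
is a smooth function of $(c,r)$ on every level.

(3) By \eqref{sob}, the map $(\zeta,r)\mapsto h(r(\zeta))$ is $C^1$ on $\Sigma\times H_0$. By the implicit function theorem, the solution $\zeta=\zeta(r)$ is $C^1$ on level $0$, and hence $\ssc^1$. Its derivative is
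\[
D\zeta(r)r'=-\bigl(dh(r(\zeta))\,dr(\zeta)\bigr)^{-1}dh(r(\zeta))\,r'(\zeta).
\]
The maps $r\mapsto\partial_sr$ and $r\mapsto\partial_tr$ are bounded from $H^1$ to $H$ on every level, where $H^1$ denotes the shifted scale. So by (1) the tangent map of $\zeta(\cdot)$ is composed of $\zeta(\cdot)$ and sc-smooth maps. If $\zeta(\cdot)$ is $\ssc^k$, then so is its tangent map, and the claim follows by induction. \qed

\end{document}
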